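\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\id{\mathrm{id}}

\begin{document}

\title{Nonlinear Similarity and Lipschitz Conjugacy for Unitary Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider unitary operators $U$ and $V$ on separable Hilbert spaces and ask when there is a bi-Lipschitz homeomorphism $h$ with
\[ h\circ U=V\circ h. \]
We give a complete answer when $U$ is mixing or, more generally, when its orbits are uniformly non-recurrent. Within this class spectral type and multiplicity play no role, and conjugacy is decided by an arithmetic relation between the two spectra. The same relation decides H\"older and uniform conjugacy, and the result also holds for one-parameter unitary groups. The main step is valid for every countably infinite group: weakly equivalent mixing representations without irreducible subrepresentations are Lipschitz conjugate. In particular, von Neumann dimension is not a Lipschitz invariant.
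\end{abstract}

\maketitle

\section{Introduction}

The nonlinear similarity problem asks when two linear maps can be transformed into each other by a nonlinear change of variables. Its essential case is that of isometries. Poincar\'e's rotation number shows that topologically conjugate rotations of the plane are linearly conjugate, and de Rham conjectured the same for orthogonal maps of $\R^d$. Kuiper and Robbin~\cite{KR} proved this for maps having no root of unity as an eigenvalue and reduced the general question to periodic maps. For these, Cappell and Shaneson~\cite{CS} found counterexamples, while the conjecture holds for odd periods~\cite{HP,MR}. For orthogonal flows on $\R^d$, topological and linear conjugacy always agree~\cite{La}.

Much less is known in infinite dimensions. Xin and Hou~\cite{XH} studied topological conjugacy of diagonal operators whose entries lie off the unit circle, and they describe earlier work on weighted shifts. For unitary operators the linear classification is given by spectral type and multiplicity. However, for operators with continuous spectrum we know of no earlier result deciding whether these invariants survive a Lipschitz change of variables. The first test case is whether the bilateral shift is Lipschitz conjugate to its square, that is, to the shift of multiplicity two.

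Related questions have been studied for groups. Von Neumann dimension shows that $\ell^2(G;\C^m)$ and $\ell^2(G;\C^n)$ are not linearly isomorphic as $G$-spaces if $m\ne n$. Gromov~\cite{Gr} asked about the analogous statement for $\ell^p$, and Gournay~\cite{Go2} proved it for amenable groups and linear maps of finite type. In~\cite{Go1} he gave an obstruction to H\"older conjugacy between the balls of $\ell^p(G)$ and $\ell^q(G)$. The earlier result closest to ours is due to Hamad~\cite{Ha}, who showed that every bounded derivation of the regular representation is implemented by a homogeneous Lipschitz map, although it need not be implemented by a linear one.

Here we solve the Lipschitz version of the nonlinear similarity problem for mixing unitary operators, that is, those whose powers tend weakly to zero. Write $\Sigma(V)$ for the union of the spectrum $\sigma(V)$ and its complex conjugate. We prove (see Theorem~\ref{class}) that two such operators $U$ and $V$ are bi-Lipschitz conjugate if and only if there is $N$ such that
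\begin{equation}\label{intro}
\gcd\{1\le k\le N:\ \lambda^k\in\Sigma(V)\}=1\quad\text{for every $\lambda\in\sigma(U)$,}
\end{equation}
and the same holds with $U$ and $V$ interchanged. Thus every mixing unitary operator whose spectrum is the whole circle is Lipschitz conjugate to the bilateral shift. Even the spectrum is not an invariant, and yet there are infinitely many conjugacy classes (see Example~\ref{arcs}). The theorem covers a larger class of operators, which is closed under conjugacy, and it covers flows as well. It rests on a result for arbitrary countably infinite groups (see Theorem~\ref{main}), which turns the approximate linear equivalence given by Voiculescu's theorem~\cite{Vo} into an exact nonlinear one.

Section~\ref{groups} deals with group representations. There we construct linear isometries which intertwine two representations and depend on a point of a sphere, and we assemble them into a conjugacy. In Section~\ref{time} we specialize to $\Z$ and $\R$, prove the classification and give examples. Two auxiliary facts are proved in the Appendix.

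\section{The case of group representations}\label{groups}

\subsection{Preliminaries}\label{pre}

Hilbert spaces are separable and nonzero. A \emph{representation} of a group $G$ is a real Hilbert space $X$ on which $G$ acts by linear isometries $x\mapsto gx$. Unitary representations are regarded as representations in this sense, so maps between them need not respect complex scalars. We write $S(X)$ and $B(X)$ for the unit sphere and the closed unit ball, $X^\infty$ for the Hilbert sum of countably many copies of $X$, and $\cong$ for equivalence by a linear isometry. The symbol $\ell^2$ on its own denotes the real sequence space with the trivial action. We write $a\asymp b$ if each quantity is at most a constant multiple of the other. We shall often use the identity
\begin{equation}\label{polar}
|su-tv|^2=(s-t)^2+st|u-v|^2\qquad(s,t\ge0,\ |u|=|v|=1).
\end{equation}

A \emph{base} is a metric space $(P,d)$ with an isometric action of $G$. Products carry the sum metric and the diagonal action. We write $X\simeq_PY$, or say that $X\simeq Y$ \emph{over} $P$, if there are norm-preserving, positively homogeneous bijections $\varphi_p\colon X\to Y$, $p\in P$, and a constant $C$ such that
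\begin{equation}\label{fam}
\varphi_{gp}(gx)=g\varphi_p(x),\qquad
|\varphi_p(x)-\varphi_q(y)|\le C\big(|x-y|+d(p,q)|x|\big),
\end{equation}
and the inverses $\varphi_p^{-1}$ satisfy the same estimate. By~\eqref{polar}, this amounts to an equivariant bi-Lipschitz homeomorphism $P\times S(X)\to P\times S(Y)$ preserving the first coordinate. If $P$ is a point we write $X\simeq Y$; in this case the two actions are conjugate by a bi-Lipschitz homeomorphism of $X$ onto $Y$.

The relation $\simeq_P$ is an equivalence relation, it is compatible with finite direct sums, and it can be pulled back along equivariant Lipschitz maps of bases. Since the $\varphi_p$ preserve norms, it suffices to verify the estimate in~\eqref{fam} when $d(p,q)$ is less than some fixed positive number.

Next, we write $X\prec_PY$ if there are linear isometric embeddings $J_p\colon X\to Y$ such that $J_{gp}=gJ_pg^{-1}$ and $p\mapsto J_p$ is Lipschitz in the operator norm. This relation is transitive. The first lemma is the usual decomposition trick of Eilenberg and Pe{\l}czy\'nski.

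\begin{lemma}\label{swindle}
If $X^\infty\prec_PY$, then $Y\simeq_PY\oplus X$.
\end{lemma}

\begin{proof}
Identify $X\oplus X^\infty$ with $X^\infty$. The maps
\[ (y,x)\mapsto (I-J_pJ_p^*)y+J_p(x,J_p^*y) \]
are linear isometries of $Y\oplus X$ onto $Y$, and they depend on $p$ in an equivariant and Lipschitz way.
\end{proof}

We also need the fact that the Hilbert ball is bi-Lipschitz homeomorphic to its sphere. This is due to Hamad (see the account in~\cite{Zh}, where Zhang proves the analogue for $\ell^p$). We use it in the following form, and for completeness we include a proof in Appendix~\ref{A2}.

\begin{theorem}[Hamad]\label{half}
There is a norm-preserving, positively homogeneous, bi-Lipschitz bijection of $\ell^2$ onto the half-space $\ell^2\times[0,\infty)\subset\ell^2\oplus\R$.
\end{theorem}

The next lemma allows us to remove a sphere from the base.

\begin{lemma}\label{exchange}
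Let $X,X',Y$ be representations and let $P$ be a base. Suppose that
\begin{itemize}
\item[(a)] $X\simeq X'$ over $P\times S(Y)$;
\item[(b)] $Y\simeq Y\oplus\ell^2$ over $P\times S(X)$ and over $P\times S(X')$.
\end{itemize}
Then $X\oplus Y\simeq_PX'\oplus Y$.
\end{lemma}

\begin{proof}
Set $Z=Y\oplus\ell^2$. We first construct an equivariant bi-Lipschitz bijection
\begin{equation}\label{collar}
c\colon B(Z)\to S(Z)\times[0,1]\quad\text{with}\quad c(z)=(z,0)\ \text{ for $z\in S(Z)$.}
\end{equation}
Theorem~\ref{half}, applied to the summand $\ell^2$, maps $B(Z)$ equivariantly onto the half-ball $\{(z,t)\in B(Z\oplus\R):t\ge0\}$, and $S(Z)$ onto its hemisphere. Choose a bi-Lipschitz map $(a,b)$ of the quarter disc $\{s,t\ge0,\ s^2+t^2\le1\}$ onto $[0,1]^2$ which takes the side $s=0$ onto $\{0\}\times[0,1]$ and the circular arc onto $[0,1]\times\{0\}$. Then $a(s,t)\asymp s$. By~\eqref{polar}, the equivariant map
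\[ (su,t)\mapsto(a(s,t)u,\,b(s,t)),\qquad u\in S(Z), \]
is bi-Lipschitz from the half-ball onto $B(Z)\times[0,1]$, and it takes the hemisphere onto $B(Z)\times\{0\}$. The composition $c'\colon B(Z)\to B(Z)\times[0,1]$ of these two maps has the form $z\mapsto(c_0(z),0)$ on $S(Z)$, where $c_0\colon S(Z)\to B(Z)$ is an equivariant bi-Lipschitz bijection. Hence $c=(c_0^{-1}\times\id)\circ c'$ satisfies~\eqref{collar}.

Let $\varphi_{p,x}\colon Y\to Z$, $(p,x)\in P\times S(X)$, be given by (b). For $y\in B(Y)$ put
\[ \big(s(p,x,y),t(p,x,y)\big)=(\varphi_{p,x}^{-1}\times\id)\big(c(\varphi_{p,x}(y))\big)\in S(Y)\times[0,1]. \]
Radial projection identifies $S(X\oplus Y)$ with $(B(X)\times S(Y))\cup(S(X)\times B(Y))$. On the product of $P$ with this set define
\[
\Psi(p,x,y)=\begin{cases}
(p,x,y)&\text{if $|y|=1$,}\\
\big(p,\,(1+t(p,x,y))x,\,s(p,x,y)\big)&\text{if $|x|=1$.}
\end{cases}
\]
The two formulas agree on $P\times S(X)\times S(Y)$. They are bi-Lipschitz maps onto the parts $|x|\le1$ and $|x|\ge1$ of $P\times2B(X)\times S(Y)$, respectively. Both in the domain and in the target, two points lying in different pieces can be joined through a point of $P\times S(X)\times S(Y)$ without increasing the sum distance. In the domain, if $|y|=|x'|=1$, we pass from $(p,x,y)$ to $(p',x',y')$ through $(p,x',y)$. In the target we use a point where the segment $[x,x']$ meets $S(X)$. Thus $\Psi$ is an equivariant bi-Lipschitz bijection.

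We have identified $P\times S(X\oplus Y)$ with $P\times B(X)\times S(Y)$, preserving the first coordinate. The same can be done for $X'$. Finally, (a) identifies $P\times B(X)\times S(Y)$ with $P\times B(X')\times S(Y)$.
\end{proof}

\subsection{Equivariant families of isometries}

In the rest of this section $G$ is a countably infinite discrete group or $\R$. We write it multiplicatively, denote Haar measure by $dg$, and assume that representations are strongly continuous. A representation $H$ is called \emph{transient} if there is $\delta>0$ such that
\begin{equation}\label{trans}
\liminf_{g\to\infty}|gx-x|\ge\delta|x|\quad\text{for $x\in H$.}
\end{equation}
A mixing representation, meaning one for which $\langle gx,y\rangle\to0$ as $g\to\infty$ for all $x,y$, satisfies~\eqref{trans} with $\delta=\sqrt2$. Transience passes to subrepresentations, to finite direct sums and, by Fatou's lemma, from $H$ to $H^\infty$.

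We say that $X$ is \emph{almost contained} in $Y$ if for every compact $F\subset G$ and $\eta>0$ there is a linear isometric embedding $W\colon X\to Y$ with $\|gWg^{-1}-W\|\le\eta$ for $g\in F$.

\begin{proposition}\label{field}
Let $H$ be transient, let $Y=\bigoplus_{j\ge1}Y_j$, and suppose that $X$ is almost contained in each representation $Y_j$. Then $X\prec_{S(H)}Y$.
\end{proposition}

\begin{proof}
We may assume that $\delta\le1$ in~\eqref{trans}. Put $r=\delta/70$.

\emph{Step 1: local averages.} Let $A$ be a finite rank operator on $H$ with $0\le A\le I$, and let $B=I-A$. For $x\in S(H)$ set
\[ d(x)=\inf_{g\in G}|Bg^{-1}x|,\qquad N(x)=\{g:|Bg^{-1}x|<7r\}, \]
and let
\begin{gather*}
\Omega=\{x\in S(H):d(x)\le5r\},\\
F=\{g:\ |By|<7r\text{ and }|Bgy|<7r\text{ for some }y\in S(H)\}.
\end{gather*}
The function $d$ is invariant and $1$-Lipschitz, and $h^{-1}g\in F$ whenever $g,h\in N(x)$.

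We claim that $F$ is relatively compact. Otherwise there are $g_n\to\infty$ in $F$, with corresponding vectors $y_n$. We may assume that $Ay_n\to v$ and $Ag_ny_n\to w$. Then $|v|\ge1-7r$, and $|g_nv-w|<15r$ for large $n$. For a fixed large $m$ and all large $n$ it follows that
\[ |g_m^{-1}g_nv-v|<30r<\delta|v|, \]
contrary to~\eqref{trans}.

Put $\theta(g,x)=(6r-|Bg^{-1}x|)_+$. Since $A$ has finite rank, there is a neighborhood $O$ of the identity on which $\|hBh^{-1}-B\|<r/4$. If $x\in\Omega$, then $\theta(g,x)>3r/4$ for some $g$, and so $\theta(\cdot,x)\ge r/2$ on $gO$. Hence $\int\theta(g,x)\,dg$ is bounded away from zero on $\Omega$. Moreover, $\theta$ is $1$-Lipschitz in $x$, and $\theta(\cdot,x)$ vanishes outside a translate of $F$. Therefore
\[ p(g,x)=\theta(g,x)\Big/\int\theta(h,x)\,dh \]
defines a Lipschitz map $x\mapsto p(\cdot,x)$ from $\Omega$ to $L^1(G)$. Let $\Lambda$ be its Lipschitz constant.

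For a bounded operator $T$ between two representations, define the strong integral
\[ \bar T(x)=\int p(g,x)\,gTg^{-1}\,dg,\qquad x\in\Omega. \]
Then $\bar T(gx)=g\bar T(x)g^{-1}$ and $\|\bar T(x)\|\le\|T\|$. If $\|gTg^{-1}-T\|\le\eta$ for $g\in F$, we have
\begin{align}
\|\bar T(x)-hTh^{-1}\|&\le\eta&&\text{for $x\in\Omega$, $h\in N(x)$,}\label{av1}\\
\|\bar T(x)-\bar T(y)\|&\le\Lambda\eta|x-y|&&\text{for $x,y\in\Omega$, $|x-y|\le r$.}\label{av2}
\end{align}
Indeed, $\|gTg^{-1}-hTh^{-1}\|\le\eta$ for $g,h\in N(x)$, which gives~\eqref{av1}. In~\eqref{av2}, both $p(\cdot,x)$ and $p(\cdot,y)$ vanish outside $N(x)$ and have integral one, so that
\[ \bar T(x)-\bar T(y)=\int_{N(x)}\big(p(g,x)-p(g,y)\big)\big(gTg^{-1}-hTh^{-1}\big)\,dg. \]

\emph{Step 2: a sequence of scales.} We use a quasicentral approximate unit, as in~\cite{Ar}. Given a finite rank projection $Q$, a compact set $F'\subset G$ and $\varepsilon>0$, there is a finite rank operator $A$ with $Q\le A\le I$ and $\|gAg^{-1}-A\|\le\varepsilon$ on $F'$. To see this, take finite rank projections $Q_n\ge Q$ increasing to $I$. The functions $g\mapsto gQ_ng^{-1}-Q_n$ are continuous from $F'$ to the Banach space $\mathcal K$ of compact operators. They are uniformly bounded and tend weakly to zero at each point. Hence they tend weakly to zero in $C(F';\mathcal K)$, and by Mazur's theorem a convex combination of the $Q_n$ has the required property.

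We now choose operators $A_1,A_2,\dots$ inductively, and give the index $j$ to the objects associated with $A_j$ in Step~1. Put
\[ \eta_j=2^{-j}r/(1+\Lambda_j). \]
We require that $A_{j+1}$ be the identity on the range of $A_j$ and on the first $j$ vectors of a fixed orthonormal basis, and that
\[ \|gA_{j+1}g^{-1}-A_{j+1}\|\le\eta_i^2/4\quad\text{for $g\in F_i$ and $i\le j$.} \]
Then $B_j^2$ decreases strongly to zero. Consequently the sets $N_j(x)$ increase with $j$, and $d_j(x)$ decreases to zero. We put $d_0=1$. The operators $D_j=(B_{j+1}^2-B_{j+2}^2)^{1/2}$ satisfy
\begin{equation}\label{tele}
\sum_{j\ge k}|D_jz|^2=|B_{k+1}z|^2\quad\text{for $z\in H$.}
\end{equation}
Since $\|T_1^{1/2}-T_2^{1/2}\|\le\|T_1-T_2\|^{1/2}$ for positive operators, we also have $\|gD_jg^{-1}-D_j\|\le\eta_j$ for $g\in F_j$. Below, an operator with index $j$ is always averaged with the weights $p_j$.

\emph{Step 3: an invariant choice of scale.} Let $\chi$ be equal to $1$ on $[0,3r]$, equal to $0$ on $[4r,\infty)$, and affine in between. For $x\in S(H)$ and $j\ge1$ set
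\[
a_j(x)=\chi(d_j(x))\,|\bar D_j(x)x|,\qquad
b_j(x)=\chi(d_j(x))\big(d_{j-1}(x)-d_j(x)-r/4\big)_+,
\]
where $a_j=0$ outside $\Omega_j$. These functions are invariant. We claim that $a=(a_j)$ and $b=(b_j)$ are bounded Lipschitz maps from $S(H)$ to $\ell^2$.

For $b$ this follows because the $b_j$ are uniformly Lipschitz, their sum is at most $1$, and at most $4/r$ of them are nonzero at any point. For $a$, let $|x-y|\le r$ and let $k$ be the first index with $\min\{d_k(x),d_k(y)\}<4r$. Then $a_j(x)=a_j(y)=0$ for $j<k$, and $x,y\in\Omega_j$ for $j\ge k$. Fix $h\in N_k(x)$. By~\eqref{av1} and~\eqref{tele},
\begin{equation}\label{col}
\bigg|\Big(\sum_{j\ge k}|\bar D_j(x)z|^2\Big)^{1/2}-|B_{k+1}h^{-1}z|\bigg|\le r|z|\quad\text{for $z\in H$.}
\end{equation}
In particular $|a(x)|\le2$. By~\eqref{av2}, for $j\ge k$,
\[
|a_j(x)-a_j(y)|\le r^{-1}|x-y|\,|\bar D_j(x)x|+|\bar D_j(x)(x-y)|+2^{-j}|x-y|.
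\]
Together with~\eqref{col} this gives $|a(x)-a(y)|\le(2/r+3)|x-y|$. Since $a$ is bounded, the claim follows.

Next we show that
\begin{equation}\label{low}
|a(x)+b(x)|\ge r/4\quad\text{for $x\in S(H)$.}
\end{equation}
All entries are nonnegative, so we may assume that $|b(x)|<r/4$. Then $d_{j-1}(x)-d_j(x)<r/2$ whenever $d_j(x)\le3r$. Let $k$ now be the first index with $d_k(x)\le3r$. It follows that $d_{k+1}(x)>2r$. Estimate~\eqref{col} holds for this $k$ as well, since it only uses $x\in\Omega_k$. As $\chi(d_j(x))=1$ for $j\ge k$, we obtain $|a(x)|\ge d_{k+1}(x)-r>r$, which proves~\eqref{low}.

Thus $\beta=(a+b)/|a+b|$ is an invariant Lipschitz map from $S(H)$ to $S(\ell^2)$, and $\beta_j(x)=0$ unless $d_j(x)<4r$.

\emph{Step 4: the isometries.} Choose isometric embeddings $W_j\colon X\to Y_j$ such that $\|gW_jg^{-1}-W_j\|\le\eta_j$ on $F_j$, and define $T_x\colon X\to Y$ by
\[ T_xz=\big(\beta_j(x)\bar W_j(x)z\big)_{j\ge1}, \]
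the entries with $\beta_j(x)=0$ being zero. Then $T_{gx}=gT_xg^{-1}$, and~\eqref{av1} yields $(1-r)|z|\le|T_xz|\le|z|$. If $|x-y|\le r$ and one of $\beta_j(x),\beta_j(y)$ is nonzero, then $x,y\in\Omega_j$. Hence~\eqref{av2} gives
\[ \|T_x-T_y\|\le|\beta(x)-\beta(y)|+r|x-y|\quad\text{for $|x-y|\le r$.} \]
So $x\mapsto T_x$ is Lipschitz, and $J_x=T_x(T_x^*T_x)^{-1/2}$ is the required family.
\end{proof}

\begin{remark}
Averaging over the group with weights that depend on the point also appears in~\cite{Ha}. There $H=\ell^2(G)$, and the weights $|x(g)|^2/|x|^2$ are available on the whole sphere. Here we need averages that remain bounded below. This is why we use infinitely many scales, and Step~3 makes the choice between them uniformly Lipschitz.
\end{remark}

\subsection{A conjugacy result}

A unitary representation $K$ is \emph{weakly contained} in a unitary representation $H$ if, for every $f\in L^1(G)$, the norm of $\int f(g)g\,dg$ on $K$ is at most its norm on $H$. They are \emph{weakly equivalent} if each is weakly contained in the other.

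\begin{theorem}\label{main}
Let $G$ be a countably infinite group or $\R$, and let $H$ and $K$ be transient unitary representations of $G$. If $H$ has no irreducible subrepresentation and $K$ is weakly contained in $H$, then
\[ H\simeq H\oplus K. \]
Consequently, if $H$ and $K$ are weakly equivalent and neither has an irreducible subrepresentation, then $H\simeq K$.
\end{theorem}

\begin{proof}
In Appendix~\ref{A1} we deduce from Voiculescu's theorem that $H=\bigoplus_{j\ge1}H_j$, where every transient unitary representation weakly contained in $H$ is almost contained in each $H_j$. Let $X$ and $Y$ be the sums of the $H_j$ with odd and even indices, respectively, and put $X'=X\oplus K$. We verify the assumptions of Lemma~\ref{exchange} with $P$ a point.

By Proposition~\ref{field} we have $K^\infty\prec_{S(Y)}X$. Lemma~\ref{swindle} then gives $X\simeq X'$ over $S(Y)$, which is (a).

Proposition~\ref{field} also gives $(X')^\infty\prec_{S(X')}Y$. On the other hand, the isometries $(\xi_n)_n\mapsto(\xi_nx)_n$, $x\in S(X')$, show that $\ell^2\prec_{S(X')}(X')^\infty$. Since $(\ell^2)^\infty\cong\ell^2$, Lemma~\ref{swindle} implies that $Y\simeq Y\oplus\ell^2$ over $S(X')$, and hence over its subset $S(X)$. This is (b).

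We conclude that $H=X\oplus Y\simeq X'\oplus Y\cong H\oplus K$. For the last assertion, note that $H\simeq H\oplus K\simeq K$.
\end{proof}

\begin{corollary}\label{reg}
For every countably infinite group $G$ and all $m,n\ge1$, there is a norm-preserving bi-Lipschitz homeomorphism of $\ell^2(G;\C^m)$ onto $\ell^2(G;\C^n)$ which commutes with left translations.
\end{corollary}

\begin{proof}
The two representations are mixing and weakly equivalent. They have no irreducible subrepresentations, since the von Neumann algebra of an infinite discrete group has no minimal projections.
\end{proof}

\begin{remark}
Corollary~\ref{reg} shows that the Lipschitz analogue of Gromov's question has a negative answer for every countably infinite group, already for $p=2$. It says nothing about the linear question for $p\ne2$.
\end{remark}

\section{The case of discrete and continuous time}\label{time}

\subsection{Representations of the circle}

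The arithmetic in~\eqref{intro} comes from the circle group $\T$, to which the results of Subsection~\ref{pre} apply. We begin with a gluing lemma, valid for any group.

\begin{lemma}\label{glue}
Suppose that $X\oplus X\cong X$ and $L^\infty\cong L$. If $X\simeq X\oplus L$ over $S(Y_1)$ and over $S(Y_2)$, then $X\simeq X\oplus L$ over $S(Y_1\oplus Y_2)$.
\end{lemma}

\begin{proof}
We may write $L=L_0\otimes\ell^2$. Fix an orthogonal isomorphism $\ell^2\oplus\ell^2\to\ell^2$, and let $\alpha\colon L\oplus L\to L$ be its tensor product with the identity of $L_0$. Define $\alpha_1,\alpha_2\colon L^3\to L^2$ by
\[ \alpha_1(l_1,l_2,l)=(\alpha(l_1,l),l_2),\qquad\alpha_2(l_1,l_2,l)=(l_1,\alpha(l_2,l)). \]
Both act only on the factors $\ell^2$. The orthogonal group of $\ell^2$ is connected in the norm topology~\cite{Ku}, so they are joined by a Lipschitz path $\alpha_t$, $1\le t\le2$, of equivariant orthogonal isomorphisms.

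Let $P_i=\{(y_1,y_2)\in S(Y_1\oplus Y_2):|y_i|\ge1/2\}$. Pulling back along $y_i/|y_i|$, we obtain families $\varphi^i_p\colon X\to X\oplus L$, $p\in P_i$, as in~\eqref{fam}. For $p\in P_i$ define $\psi^i_p\colon X\oplus X\oplus L\to X\oplus X$ as follows. Apply $\varphi_p^i$ to the $i$-th copy of $X$, merge the resulting copy of $L$ with the given one by means of $\alpha$, and apply $(\varphi^i_p)^{-1}$. The other copy of $X$ is left unchanged.

For $p\in P_1\cap P_2$, we use $\varphi^1_p\oplus\varphi^2_p$ to identify $X\oplus X$ with $X^2\oplus L^2$ in both the domain and the target. Then $\psi^i_p$ becomes $\id\oplus\alpha_i$. Let $t(p)\in[1,2]$ be a Lipschitz function of $|y_2|$, equal to $1$ for $|y_2|\le3/5$ and to $2$ for $|y_2|\ge4/5$. Take $\psi^1_p$ where $|y_2|\le3/5$, take $\id\oplus\alpha_{t(p)}$ where $1/2\le|y_2|\le\sqrt3/2$, and take $\psi^2_p$ where $|y_2|\ge4/5$. These families agree on the overlaps, and the three regions form a cover with positive Lebesgue number. Hence $X\oplus X\oplus L\simeq X\oplus X$ over $S(Y_1\oplus Y_2)$.
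\end{proof}

For $k\in\Z$, let $E_k$ be the space $\ell^2(\N;\C)$ on which $z\in\T$ acts as multiplication by $z^k$. Note that $E_k^\infty\cong E_k\oplus E_k\cong E_k$ and $E_0\cong\ell^2$. For a finite set $A$ of positive integers put $E_A=\bigoplus_{k\in A}E_k$.

\begin{proposition}\label{circle}
If $\gcd A=1$, then $E_A\simeq E_A\oplus E_1$ as representations of $\T$.
\end{proposition}

\begin{proof}
For $x\in S(E_a)$, the maps $\xi\mapsto x\otimes\xi$ and $\xi\mapsto\bar x\otimes\xi$ show that $E_k\prec E_{k+a}$ and $E_{k+a}\prec E_k$ over $S(E_a)$. Applying Lemma~\ref{swindle} twice, we obtain
\begin{equation}\label{mod}
E_k\simeq E_{k+a}\quad\text{over $S(E_a)$, for every $k\in\Z$.}
\end{equation}

Let $a,b\ge1$ be coprime and put $H=E_a\oplus E_b$. By~\eqref{mod}, all the $E_k$ are equivalent to each other over $S(E_a)\times S(E_b)$, and also over $S(E_1)$. Thus Lemma~\ref{exchange} applies with $P=S(E_a)$, $X=Y=E_b$ and $X'=E_1$. It yields $E_b\simeq E_b\oplus E_1$ over $S(E_a)$. Hence $H\simeq H\oplus E_1$ over $S(E_a)$ and, by symmetry, over $S(E_b)$. By Lemma~\ref{glue},
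\[ H\simeq H\oplus E_1\quad\text{over $S(H)$.} \]
Furthermore, \eqref{mod} shows that $H\simeq H\oplus E_0$ over each of $S(E_a)$, $S(E_b)$ and $S(E_1)$. Using Lemma~\ref{glue} twice, we get
\[ H\simeq H\oplus\ell^2\quad\text{over $S(H)$ and over $S(H\oplus E_1)$.} \]
Now Lemma~\ref{exchange}, with $P$ a point, $X=Y=H$ and $X'=H\oplus E_1$, gives $H\simeq H\oplus E_1$.

If $a,b\ge1$ are arbitrary and $d=\gcd(a,b)$, we apply this to $a/d$ and $b/d$ and compose the actions with $z\mapsto z^d$. The result is $E_a\oplus E_b\simeq E_a\oplus E_b\oplus E_d$. Adding successive greatest common divisors in this way, we find that $E_A\simeq Z\oplus E_1$ for some representation $Z$. Since $E_1\oplus E_1\cong E_1$, the proposition follows.
\end{proof}

\subsection{A classification result}

Let $G=\Z$ or $G=\R$, so that a unitary representation $H$ is a unitary operator or a strongly continuous one-parameter unitary group. Its spectrum $\sigma(H)$ is the support of its spectral measure, a closed set of characters $\lambda\colon G\to\T$. Weak containment means inclusion of spectra, and irreducible subrepresentations are spanned by eigenvectors. Eigenvectors are recurrent, so a transient representation has none. Put
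\[ \Sigma(H)=\sigma(H)\cup\{\bar\lambda:\lambda\in\sigma(H)\}. \]
We write $H\trianglelefteq K$ if there is $N$ such that, for every $\lambda\in\sigma(H)$, the set
\[ \{1\le k\le N:\ \lambda^k\in\Sigma(K)\} \]
is nonempty and has greatest common divisor $1$.

\begin{theorem}\label{class}
Let $H$ and $K$ be unitary representations of $G=\Z$ or $G=\R$, and suppose that $H$ is transient. The following are equivalent:
\begin{itemize}
\item[(i)] $H$ and $K$ are conjugate by a norm-preserving, positively homogeneous, bi-Lipschitz homeomorphism;
\item[(ii)] $H$ and $K$ are conjugate by a homeomorphism $h$ such that $h$ and $h^{-1}$ are uniformly continuous on bounded sets;
\item[(iii)] $K$ is transient, $H\trianglelefteq K$ and $K\trianglelefteq H$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Suppose that $h\colon H\to K$ is as in (ii). The origin is the only fixed point in $H$, so $h(0)=0$. Hence there is $\rho>0$ with $|h^{-1}(y)|\ge\rho$ on $S(K)$. By~\eqref{trans},
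\[ \liminf_{g\to\infty}|h^{-1}(gy)-h^{-1}(y)|\ge\delta\rho\quad\text{for $y\in S(K)$.} \]
Since $h^{-1}$ is uniformly continuous on $S(K)$, it follows that $K$ is transient.

The set $h(S(H))$ is bounded, because $h$ is uniformly continuous on $B(H)$. By the uniform continuity of $h^{-1}$ on this set, there is $\varepsilon>0$ such that
\begin{equation}\label{sep}
|h(x)-h(y)|\ge3\varepsilon\quad\text{for $x,y\in S(H)$ with $|x-y|\ge1$.}
\end{equation}
The functions $z\mapsto h(zx)$ on $\T$, where $x\in S(H)$, are uniformly bounded and equicontinuous. Let $c_k(x)=\int_\T z^{-k}h(zx)\,dz$ be their Fourier coefficients, $dz$ being normalized Haar measure. By Fej\'er's theorem there is $N$ such that
\begin{equation}\label{fejer}
\Big|h(zx)-\sum_{|k|\le N}\Big(1-\frac{|k|}{N+1}\Big)z^kc_k(x)\Big|\le\varepsilon\quad\text{for $z\in\T$, $x\in S(H)$.}
\end{equation}

Take $\lambda\in\sigma(H)$ and unit vectors $x_n$ with $gx_n-\lambda(g)x_n\to0$ for every $g$. Then $gh(zx_n)-h(z\lambda(g)x_n)\to0$ uniformly in $z$, and therefore
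\[ gc_k(x_n)-\lambda(g)^kc_k(x_n)\to0. \]
If $\lambda^k\notin\sigma(K)$, there is $f\in L^1(G)$ with $\int f\lambda^k\,dg=1$ and $\int f(g)g\,dg=0$ on $K$. Integrating against $f$, we see that $c_k(x_n)\to0$.

Suppose now that some $d\ge2$ divides every $k\in\{1,\dots,N\}$ with $\lambda^k\in\Sigma(K)$. This includes the case in which there is no such $k$. Then $c_k(x_n)\to0$ for all $|k|\le N$ not divisible by $d$. Choose $\omega\in\T$ with $\omega^d=1$ and $|\omega-1|\ge1$. By~\eqref{fejer},
\[ \limsup_{n\to\infty}|h(\omega x_n)-h(x_n)|\le2\varepsilon, \]
which contradicts~\eqref{sep}. Hence $H\trianglelefteq K$. The same argument applied to $h^{-1}$ gives $K\trianglelefteq H$, and (iii) follows.

Finally, assume (iii). By symmetry it is enough to prove that $H\simeq H\oplus K$. Let $\mu$ be a measure of maximal spectral type for $K$, and let $N$ be as in the definition of $K\trianglelefteq H$. Partition $\sigma(K)$ into finitely many Borel sets $\Gamma_A$ according to the value of
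\[ A=\{1\le k\le N:\lambda^k\in\Sigma(H)\}, \]
and discard those of measure zero. If $E$ is a unitary representation of $\T$, we let $G$ act on $L^2(\Gamma_A,\mu;E)$ by
\[ (gf)(\lambda)=\lambda(g)\cdot f(\lambda), \]
where the dot is the action of $\T$. By spectral multiplicity theory,
\[ K^\infty\cong\bigoplus_AL^2(\Gamma_A,\mu;E_1). \]
Consider the representation
\[ Z=\bigoplus_AL^2(\Gamma_A,\mu;E_A). \]
For $k\in A$, the element $g$ acts on $L^2(\Gamma_A,\mu;E_k)$ as $g^k$ acts on $L^2(\Gamma_A,\mu;E_1)$. Thus $Z$ is transient and $\sigma(Z)\subset\Sigma(H)$. On the spectral subspace of $Z$ corresponding to $\Sigma(H)\setminus\sigma(H)$ we replace the complex structure by its opposite. This does not change the underlying real representation, and afterwards the spectrum of $Z$ lies in $\sigma(H)$. By Theorem~\ref{main}, $H\simeq H\oplus Z$.

Let $\varphi_A\colon E_A\to E_A\oplus E_1$ be given by Proposition~\ref{circle}. The map $f\mapsto\varphi_A\circ f$ between the corresponding $L^2$ spaces is a norm-preserving, positively homogeneous, bi-Lipschitz bijection. It commutes with $G$ because $\varphi_A$ commutes with $\T$. Hence $Z\simeq Z\oplus K^\infty$, and since $K^\infty\cong K^\infty\oplus K$ we get $Z\simeq Z\oplus K$. Altogether,
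\[ H\simeq H\oplus Z\simeq H\oplus Z\oplus K\simeq H\oplus K. \qedhere \]
\end{proof}

\begin{remark}
The regularity in Theorem~\ref{class} cannot be raised to $C^1$, since the derivative at the origin of a conjugating diffeomorphism is a real linear conjugacy. Nor can it be lowered to continuity. Indeed, for $G=\Z$ and transient $H$, the quotient $S(H)/\Z$ is a separable Hilbert manifold with the homotopy type of a circle. Every homotopy equivalence between separable Hilbert manifolds is homotopic to a homeomorphism~\cite{HS}. Lifting such a homeomorphism and extending it radially, we see that all transient unitary operators are topologically conjugate.
\end{remark}

\begin{remark}
We make no claim about the classification of operators that are not transient. These include the periodic maps of~\cite{CS}. Already in finite dimensions the spectrum alone is insufficient, since it does not determine the dimension.
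\end{remark}

\subsection{Examples}

\begin{example}
Every mixing unitary operator with spectrum $\T$ is Lipschitz conjugate to the bilateral shift. This applies to the square of the shift. It applies to multiplication by $z$ on $L^2(\mu)$, for any measure $\mu$ with full support whose Fourier coefficients tend to zero, even if $\mu$ is singular. It also applies to the Koopman operator, on functions of mean zero, of any mixing automorphism of a nonatomic standard probability space, whose spectrum is $\T$ by Rokhlin's lemma.
\end{example}

\begin{example}\label{arcs}
For $0<\theta\le\pi$, let $U_\theta$ be multiplication by $e^{it}$ on $L^2([0,\theta];\C)$. It is mixing, and $\Sigma_\theta:=\Sigma(U_\theta)=\{e^{it}:|t|\le\theta\}$. We claim that $U_\theta$ and $U_{\theta'}$ are Lipschitz conjugate if and only if
\[ \lceil2\pi/\theta\rceil=\lceil2\pi/\theta'\rceil. \]
Denote these integers by $n$ and $n'$. If $n<n'$, then $\lambda=e^{2\pi i/n}$ lies in $\sigma(U_\theta)$, and $\lambda^k\in\Sigma_{\theta'}$ only when $n$ divides $k$. As $n\ge2$, the operators are not conjugate.

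Suppose that $n=n'$. By symmetry and compactness, it suffices to verify~\eqref{intro} for $U=U_\theta$ and $V=U_{\theta'}$ in a neighborhood of each $\lambda_0\in\sigma(U_\theta)$. Near $\lambda_0=1$ we use $k=1$. If $\lambda_0$ is not a root of unity, then for every $d$ there is $k\equiv1\pmod d$ with $\lambda_0^k$ in the interior of $\Sigma_{\theta'}$. Finitely many of these $k$ have greatest common divisor $1$, and they serve for all nearby $\lambda$. Finally, if $\lambda_0$ has order $m\ge2$, then $m\ge n$ and so $2\pi/m\le\theta'$. Choose $k_\pm\ge1$ with $\lambda_0^{k_\pm}=e^{\pm2\pi i/m}$; both are coprime to $m$. For $\lambda=\lambda_0e^{is}$ with $|s|$ small, we use the exponents $m,k_-$ if $s\ge0$ and $m,k_+$ if $s\le0$.
\end{example}

\begin{example}
Identify the character $t\mapsto e^{it\omega}$ of $\R$ with $\omega$, so that its $k$-th power is $k\omega$. On $L^2(\R^d)$, the Schr\"odinger group $e^{it\Delta}$ and the half-wave group $e^{it\sqrt{-\Delta}}$ are mixing and have $\Sigma=\R$. Hence both are Lipschitz conjugate to the translation group on $L^2(\R)$. The Klein--Gordon group $e^{it\sqrt{m^2-\Delta}}$, $m>0$, is mixing and has spectrum $[m,\infty)$. Using two large consecutive values of $k$, we see that these groups are Lipschitz conjugate for all positive masses and all dimensions. None of them is Lipschitz conjugate to the half-wave group, as is seen by taking $\omega=0$. Thus the presence of a mass gap is a Lipschitz invariant, but its size is not.
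\end{example}

\section{Appendix}

\subsection{Splitting a representation}\label{A1}

Let $H$ be a unitary representation without irreducible subrepresentations, and let $\mathfrak A$ be the separable $C^*$-algebra generated by the operators $\int f(g)g\,dg$, $f\in L^1(G)$, on $H$. We first show that $H=\bigoplus_{j\ge1}H_j$, where each $H_j$ is weakly equivalent to $H$.

Let $(a_n)$ be dense among the positive elements of norm one in $\mathfrak A$, and put $b_n=(a_n-\frac12)_+\ne0$. Every nonzero closed ideal lies within distance $1/4$ of some $a_n$, and then it contains $b_n$. The commutant of $\mathfrak A$ has no minimal projections. Hence a maximal abelian self-adjoint subalgebra of it has the form $L^\infty(\Omega,\nu)$, with $\nu$ a nonatomic probability measure. For each $n$ there is a largest projection in this subalgebra which annihilates $b_n$. Its complement corresponds to a set $\Omega_n$ of positive measure.

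Choose pairwise disjoint sets $\Omega_{n,j}\subset\Omega_n$ of positive measure, $n,j\ge1$. To do this, enumerate the pairs $(n,j)$, choose subsets whose measures are positive and decrease by a factor of at least $3$ at each step, and remove from each subset all the later ones. Let $H_j$ be the range of the projection corresponding to $\bigcup_n\Omega_{n,j}$, and add the unused part of $H$ to $H_1$. No $b_n$ vanishes on $H_j$. Therefore $\mathfrak A$ acts faithfully on $H_j$, as required.

Now let $X$ be a transient unitary representation weakly contained in $H$, and hence in $H_j$. We show that $X$ is almost contained in $H_j$.

Suppose first that $G$ is countable. Voiculescu's theorem~\cite{Vo} (see also~\cite[Section II.5]{Da}) states the following. Let $\mathfrak B$ be a separable unital $C^*$-algebra of operators on a separable Hilbert space $Y$, containing no nonzero compact operator, and let $\rho$ be a unital representation of $\mathfrak B$ on a separable space $X$. Then there are unitaries $V_n\colon Y\oplus X\to Y$ with $\|V_n(b\oplus\rho(b))-bV_n\|\to0$ for all $b\in\mathfrak B$. The restriction of $\mathfrak A$ to $H_j$ contains no nonzero compact operator, since otherwise $H_j$ would have an irreducible subrepresentation. Weak containment means that $X$ is a representation of this algebra. Restricting the $V_n$ to $X$ gives the required isometries.

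If $G=\R$, divide the line into intervals of length $\varepsilon$. Neither $X$ nor $H_j$ has eigenvectors. So if the spectral subspace of $X$ for one of the intervals is nonzero, the interior of that interval meets $\sigma(X)\subset\sigma(H_j)$, and the spectral subspace of $H_j$ for it is infinite-dimensional. Embedding the former in the latter for each interval, we obtain an isometry whose commutator with the action of $t\in\R$ has norm at most $2\varepsilon|t|$.

\subsection{Proof of Theorem~\ref{half}}\label{A2}

We follow the plan of~\cite[Section 2]{Zh}, from which we take the commutator argument in Step~2 and the construction in Step~3. The passage from half-spaces to balls in Step~4 goes back to Ives (see~\cite[Proposition 2.2]{Zh}). In Step~1 we use the parallel transport map studied in~\cite{TT}.

Write $S=S(\ell^2)$, and let $\mathfrak g$ be the Hilbert space of skew-symmetric Hilbert--Schmidt operators on $\ell^2$. By~\cite{BS}, the identity of $S$ is Lipschitz homotopic to a constant $e\in S$. Hence there are Lipschitz maps $c_0=e,c_1,\dots,c_m=\id$ of $S$ with $|c_i-c_{i-1}|\le1$. If $a,b\in S$ make an angle $\alpha\le\pi/3$, then
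\[ \xi(a,b)v=\frac{\alpha}{\sin\alpha}\big(\langle v,a\rangle b-\langle v,b\rangle a\big) \]
defines an element of $\mathfrak g$ which is Lipschitz in $(a,b)$ and satisfies $\exp(\xi(a,b))a=b$. With $\xi_i(x)=\xi(c_{i-1}(x),c_i(x))$, the orthogonal operators
\[ R_x=\exp\xi_m(x)\cdots\exp\xi_1(x) \]
are Lipschitz in $x$, and $R_xe=x$.

\emph{Step 1: $S$ is a Lipschitz factor of a Hilbert space.} Let $E=L^2([0,1];\mathfrak g)$. For $u\in E$, let $\gamma_u$ be the path of orthogonal operators with $\dot\gamma_u=u\gamma_u$ and $\gamma_u(0)=I$. By variation of constants,
\[ \gamma_v(t)-\gamma_u(t)=\int_0^t\gamma_u(t)\gamma_u(s)^{-1}\big(v(s)-u(s)\big)\gamma_v(s)\,ds. \]
Thus $\|\gamma_v(t)-\gamma_u(t)\|\le|v-u|$, and $u\mapsto\gamma_u(1)$ is differentiable. For $\xi\in\mathfrak g$, its derivative along the vector field
\[ X_\xi(u)(s)=\gamma_u(s)\gamma_u(1)^{-1}\,\xi\,\gamma_u(1)\gamma_u(s)^{-1} \]
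equals $\xi\gamma_u(1)$. This field is linear in $\xi$, has norm $|\xi|$, and is $4|\xi|$-Lipschitz in $u$. By Gronwall's lemma, its time-one map $\Phi_\xi(u)$ is jointly Lipschitz in $u$ and in bounded $\xi$. Moreover, $\Phi_\xi^{-1}=\Phi_{-\xi}$ and $\gamma_{\Phi_\xi(u)}(1)=\exp(\xi)\gamma_u(1)$.

Put $q(u)=\gamma_u(1)e$ and $L_x=\Phi_{\xi_m(x)}\circ\dots\circ\Phi_{\xi_1(x)}$. Then $q(L_xu)=R_xq(u)$. It follows that
\[ \Theta\colon E\to S\times q^{-1}(e),\qquad\Theta(u)=\big(q(u),L_{q(u)}^{-1}u\big), \]
is bi-Lipschitz, with inverse $(x,y)\mapsto L_xy$. Note that $q(0)=e$.

\emph{Step 2: interchanging two factors.} By an isotopy we mean a family of uniformly bi-Lipschitz bijections of $S\times S$ which is uniformly Lipschitz in its parameter $t\in[0,1]$. The maps isotopic to the identity form a normal subgroup of the group of bi-Lipschitz bijections. We show that it contains $\tau(x,y)=(y,x)$.

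For $x\ne-y$ use the coordinates
\[ w=\frac{x+y}{|x+y|}\in S,\qquad v=R_w^{-1}\frac{x-y}{2}\in e^\perp,\quad|v|<1. \]
They are bi-Lipschitz wherever $|x+y|=2\sqrt{1-|v|^2}$ is bounded away from zero, and $\tau(w,v)=(w,-v)$. Fix an orthogonal complex structure on $e^\perp$. Let $\kappa$ be a Lipschitz function of $|x+y|$, equal to $0$ below $1/8$ and to $1$ above $1/4$. The maps $f_t(w,v)=(w,\exp(i\pi t\kappa)v)$, extended by the identity, form an isotopy, and $f_1^{-1}\tau$ is the identity where $|x+y|\ge1/4$. Conjugating $f_1^{-1}\tau$ by $(x,y)\mapsto(x,-R_x^{-1}y)$, we get a map $D$ which is the identity outside $S\times C$, where $C=\{y:|y-e|<1/4\}$.

Identify $\ell^2$ with $L^2([0,1];\C)$ so that $e$ is the constant function $1$, and let $V_t$ act on the second factor of $S\times S$ as multiplication by $s\mapsto\exp(2\pi its)$. The sets $V_1^n(S\times C)$, $n\ge0$, are at mutual distance at least $\sqrt2-1/2$. Hence the map $Q$ which equals $V_1^nDV_1^{-n}$ on the $n$-th set and the identity elsewhere is bi-Lipschitz. Then $QV_tQ^{-1}V_t^{-1}$ is an isotopy from the identity to $D$. Consequently there is an isotopy $\tau_t$ with $\tau_0=\id$ and $\tau_1=\tau$.

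\emph{Step 3: the half-space.} Let $\mathcal A$ be the set of $u\in S^\Z$ with $\sum_j4^j|u_j-e|^2<\infty$, with the metric $d(u,v)^2=\sum_j4^j|u_j-v_j|^2$. The map $(h_j)\mapsto(\Theta(2^{-j}h_j))$ is a bi-Lipschitz bijection of the Hilbert space $\ell^2(\Z;E)$ onto $\mathcal A\times\mathcal Y$, where $\mathcal Y$ is the analogous weighted product of copies of $q^{-1}(e)$.

For $n\in\Z$ define a bijection $I_n\colon S\times\mathcal A\to\mathcal A$ by
\[ I_n(x,u)_j=\begin{cases}u_j&\text{for $j>n$,}\\ x&\text{for $j=n$,}\\ u_{j+1}&\text{for $j<n$.}\end{cases} \]
Then $d(I_n(x,u),I_n(y,v))\asymp2^n|x-y|+d(u,v)$ and $d(I_n(x,u),u)\le2^{n+2}$. Moreover, $I_{n+1}$ is obtained from $I_n$ by interchanging the entries $n$ and $n+1$. For $\rho=2^n(1+t)$ with $0\le t\le1$, let $I^\rho$ be $I_n$ followed by $\tau_t$ on these two entries, and put $I^0(x,u)=u$. Uniformly in $\rho,\rho'\ge0$, we have
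\begin{gather*}
d\big(I^\rho(x,u),I^\rho(y,v)\big)\asymp\rho|x-y|+d(u,v),\\
d\big(I^\rho(x,u),I^{\rho'}(x,u)\big)\le C'|\rho-\rho'|.
\end{gather*}
Hence, for $\rho'\le\rho$,
\[
\begin{split}
\rho-\rho'+d\big(I^\rho(x,u),I^{\rho'}(y,v)\big)
&\asymp\rho-\rho'+\rho'|x-y|+d(u,v)\\
&\asymp|\rho x-\rho'y|+d(u,v).
\end{split}
\]
So $(\rho x,u)\mapsto(I^\rho(x,u),\rho)$ is a bi-Lipschitz bijection of $\ell^2\times\mathcal A$ onto $\mathcal A\times[0,\infty)$. Taking the product with $\mathcal Y$, we obtain a bi-Lipschitz bijection $F\colon\ell^2\to\ell^2\times[0,\infty)$.

\emph{Step 4: homogeneity.} The inverse stereographic projection $\iota(z)=(2z,|z|^2-1)/(1+|z|^2)$ satisfies
\[ |\iota(z)-\iota(z')|=\frac{2|z-z'|}{\sqrt{(1+|z|^2)(1+|z'|^2)}}. \]
Since $1+|F(z)|^2\asymp1+|z|^2$, the map $\iota F\iota^{-1}$ is bi-Lipschitz from a punctured Hilbert sphere onto a punctured closed hemisphere. It extends to a bi-Lipschitz bijection of their closures. By~\eqref{polar}, the radial extension of this bijection has the properties stated in Theorem~\ref{half}. \qed

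\end{document}
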